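\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}[thm]{Hypothesis}
\numberwithin{equation}{section}
\def\T{\mathbb T}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\D{\mathcal D}
\def\A{\mathcal A}
\def\G{\mathcal G}
\def\Leb{\mathrm{Leb}}
\def\sgn{\operatorname{sgn}}
\def\fin{\hfill$\square$\medskip}
\def\prl{\noindent{\it Proof of the lemma.} }
\def\rmk{\medskip\noindent{\it Remark.} }

\title{\textsc{Zero drift and recurrence for planar random walks\\ in stratified quasi-periodic environments}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a Markov chain on $\Z^2$ in a horizontally stratified environment read along a rotation of the circle. For almost every angle and piecewise Gevrey data, we determine when recurrence is equivalent to the vanishing of the mean horizontal drift. This is so if and only if the vertical bias is continuous or its jumps have non-zero sum. When the bias is a generic step function, recurrence is instead equivalent to the vanishing of the means of all the derivatives of the drift. These results answer, for typical angles, two questions of Br\'emont.
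\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{\textit{AMS 2020 subject classifications: 60J10, 60K37, 37E10, 11K50.}\\ \textit{Key words and phrases: Markov chain, recurrence, stratified environment, rotation, quasi-invariant measure.}}}

\section{Introduction}

A homogeneous planar random walk with bounded steps is recurrent exactly when its drift is zero. We ask whether this rule survives when the transition laws vary quasi-periodically from one horizontal line to the next. Layered media of this kind come from the work of Matheron and de Marsily \cite{mama} on transport in porous ground. Their lattice version is due to Campanino and Petritis \cite{cp}.

\medskip
We use the model of Br\'emont \cite{jb2,jb4}. Each level $n\in\Z$ carries numbers $\alpha_n,\beta_n,\gamma_n$ with sum $1$, and a probability $\mu_n$ on $\Z$ with mean $\varepsilon_n$.

\begin{hyp}\label{hypo}
For some $\eta_0>0$ and all $n$, the numbers $\alpha_n,\beta_n,\gamma_n,1-\mu_n(0)$ are at least $\eta_0$, and $\mu_n$ is carried by $(-1/\eta_0,1/\eta_0)$.
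\end{hyp}

\noindent
The walk starts at the origin. From $(m,n)$ it moves to $(m,n+1)$, $(m,n-1)$ or $(m+r,n)$ with respective probabilities $\alpha_n$, $\beta_n$ and $\gamma_n\mu_n(r)$. Let $Ty=y+\theta$ be an irrational rotation of $\T=\R/\Z$. The environment is quasi-periodic in the following sense:
\begin{equation}\label{model}
\beta_n/\alpha_n=e^{f(T^{n-1}x)},\qquad \gamma_n\varepsilon_n/\alpha_n=g(T^nx),\qquad n\in\Z .
\end{equation}
Here $x\in\T$ is a phase, $f$ is the \emph{vertical bias} and $g$ is the \emph{drift}. We take $f$ centered, since otherwise the vertical coordinate is already transient. The equilibrium of the vertical motion is described by the quasi-invariant measure $\nu$ of Conze and Guivarc'h \cite{cg}, and $\int g\,d\nu$ plays the role of the mean horizontal drift.

\medskip
Much of the earlier work concerns the vertically flat case $\alpha_n=\beta_n$. Alternating orientations of the lines give recurrence and independent random ones give transience \cite{cp}; see also \cite{dp}, and \cite{bp} for orientations in both directions. Br\'emont obtained a necessary and sufficient condition for recurrence, first in the flat case \cite{jb1} and then in general \cite{jb2}. He applied it to independent levels in \cite{jb3}. For the model \eqref{model}, the condition involves the ergodic sums $f_k$ of $f$ through
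\begin{equation}\label{sums}
\sum_k e^{f_k(x)},\qquad \sum_k e^{-f_k(x)},\qquad \sum_k e^{-f_k(x)}g(T^kx),
\end{equation}
and the difficulty is to estimate these quantities.

\medskip
The quasi-periodic model was studied in \cite{jb4}. It is shown there that $\int g\,d\nu\neq0$ implies transience. For $f=0$, recurrence is proved for piecewise Lipschitz centered $g$ and almost every $\theta$. For general $f$, recurrence is obtained under two restrictions. First, $g=h-e^{-f}h\circ T$ for a bounded $h$. Second, $f$ is either a suitable coboundary or symmetric about a point. Two questions are left open at the end of Section 4.3 of \cite{jb4}. Can the symmetry assumption be removed, and how does the ratio of the first two sums in \eqref{sums} behave? What happens when one only knows that $\int g\,d\nu=0$?

\medskip
The purpose of this article is to answer these questions for almost every angle and phase. Section 3 treats the first one, for any $f$ of bounded variation with a jump. No symmetry is needed, although there are quadratic angles for which the conclusion fails.

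Section 4 contains the main results. For piecewise Gevrey data, and in particular for piecewise analytic data, the answer to the second question depends on the sum $J$ of the jumps of $f$.
\begin{itemize}
\item If $J\neq0$, or if $f$ is continuous, the walk is recurrent if and only if $\int g\,d\nu=0$.
\item If $f$ is discontinuous and $J=0$, then most drifts with $\int g\,d\nu=0$ give a transient walk.
\item If $f$ is a step function whose primitive has a unique minimum or a unique maximum, the walk is recurrent if and only if $\int g^{(j)}d\nu=0$ for \emph{every} $j\geq0$.
\end{itemize}

The mechanism is as follows. At the scale of a very large partial quotient of $\theta$, the potential $k\mapsto f_k(x)$ is a succession of deep valleys. Zero mean drift says that the horizontal flows of the valleys cancel on average, whereas our proof of recurrence needs the flow of a single valley to be exponentially small. When $J\neq0$, there are scales at which the valleys are parabolic. Their flows then hardly depend on the position of the lattice, so the average controls each of them. When $J=0$ the valleys have corners, the flows depend on this position, and new obstructions appear.

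The use of a dominant partial quotient, with denominator in a prescribed set of positive density, is borrowed from Dolgopyat and Sarig \cite{ds}. Traps created by good rational approximations appear in \cite{dfs}. For the sawtooth function, extremal ergodic sums and their exponentials are studied in \cite{borda}. The obstructions carried by derivatives resemble those found by Forni \cite{forni} for flows on surfaces of higher genus.

\section{Preliminaries}

We write $\|y\|$ for the distance to $\Z$, $\Leb$ for Lebesgue measure on $\T$ and $\hat\varphi(m)$ for Fourier coefficients. Put $B_1(y)=\{y\}-1/2$ and $B_2(y)=\{y\}^2-\{y\}+1/6$. The letters $c,C$ denote positive constants that may change from line to line. The ergodic sums $(\varphi_k)_{k\in\Z}$ of a function $\varphi$ are defined by $\varphi_0=0$ and $\varphi_{k+1}=\varphi_k+\varphi\circ T^k$.

\medskip
Let $\theta=[0,a_1,a_2,\dots]$ have convergents $p_n/q_n$. Set $\delta_n=q_n\theta-p_n$, which has sign $(-1)^n$, and $S_n=a_1+\dots+a_n$. We use the following classical facts (see \cite{kh}):
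$$a_{n+1}<\frac1{q_n|\delta_n|}<a_{n+1}+2,\qquad |\delta_{n-1}|=a_{n+1}|\delta_n|+|\delta_{n+1}|,\qquad q_{n+2}\geq2q_n,\qquad \log q_n\leq S_n .$$
Moreover $|\delta_n|\leq1/q_{n+1}$, and $\|k\theta\|\geq|\delta_n|$ for $0<|k|<q_{n+1}$. The first return time to a half-open arc of length $|\delta_n|$ is at most $q_{n+1}+q_n$.

Every $0\leq k<q_n$ has an Ostrowski expansion $k=\sum_{i<n}b_iq_i$ with $0\leq b_i\leq a_{i+1}$. If $\varphi$ is centered and of bounded variation (BV), with variation $V(\varphi)$, the Denjoy--Koksma inequality gives
\begin{equation}\label{dk}
|\varphi_{\pm q_n}|\leq V(\varphi),\qquad |\varphi_k|\leq V(\varphi)S_n\quad\text{for }|k|\leq q_n,\ n\geq1 .
\end{equation}

\begin{lemme}\label{typ}
Let $\D\subset\T$ be finite and let $\A\subset\N$ have positive lower density. Almost every $\theta$ has the following properties.

a) $\log q_n\asymp n$, $a_n\leq n^2$ for large $n$, and $\sum_n1/S_n=+\infty$.

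b) $\|k\theta+z-z'\|\geq ck^{-2}$ for all $k\neq0$ and $z,z'\in\D$.

c) For each $\sigma=\pm1$, there is a sequence of indices $n$ along which $q_n\in\A$, $\sgn\delta_n=\sigma$ and $S_n=o(a_{n+1})$.

d) $\displaystyle\lim_{K\to\infty}\liminf_{n\to\infty}\frac1n\sum_{i<n,\ q_i\in\A}\min(a_{i+1},K)=+\infty$.
\end{lemme}

\prl Item a) is classical \cite{kh,kh2}, and b) follows from the Borel--Cantelli lemma.

Let $\phi$ be Euler's function. We use Theorem 1 of \cite{abh}. It states that if $\psi:\N\to[0,1/2]$ and $\Psi(Q)=\sum_{q\leq Q}2\phi(q)\psi(q)/q\to\infty$, then for a.e.\ $\theta$ the number of reduced fractions $p/q$ with $q\leq Q$ and $|q\theta-p|<\psi(q)$ is equivalent to $\Psi(Q)$. Since $q/\phi(q)$ has bounded averages, we may shrink $\A$ so that $\phi(q)/q\geq c$ on $\A$. Recall also that a reduced fraction with $|q\theta-p|<1/(2q)$ is a convergent.

For d), take $\psi(q)=1_\A(q)/(tq)$ with an integer $t\geq3$. For large $n$, at least $cn/t$ indices $i<n$ satisfy $q_i\in\A$ and $a_{i+1}\geq t-1$, with $c$ independent of $t$. Summing over $3\leq t\leq K+1$ gives d).

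For c), we argue as in \cite{ds}. Take $\psi(q)=1_\A(q)/(q\log q\,\log\log q\,\log\log\log q)$ for large $q$. Almost every $\theta$ lies in infinitely many of the corresponding intervals. By Cassels' lemma (\cite{gal}, Lemma 2), the measure of this limsup set is unchanged if each interval is replaced by its left half, or each by its right half. So there is a sequence of $n$ with $q_n\in\A$, $\sgn\delta_n=\sigma$ and $a_{n+1}/(n\log n)\to\infty$. By Diamond and Vaaler \cite{dv}, for a.e.\ $\theta$ we have $S_{n+1}-\max_{i\leq n+1}a_i\leq2n\log n$ for large $n$. Along our sequence the maximum must therefore be $a_{n+1}$, and $S_n\leq2n\log n$.\fin

We call $\theta$ \emph{typical} if it satisfies the lemma for the set $\D$ and the countably many sets $\A$ used below. These will not depend on $g$. By a) and \eqref{dk}, a typical $\theta$ satisfies, for large $n$ and $|k|$, any $\epsilon>0$ and any centered BV function $\varphi$:
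\begin{equation}\label{dio}
q_{n+1}\leq q_n\log^3q_n,\qquad \|k\theta\|\geq|k|^{-1-\epsilon},\qquad \|\varphi_k\|_\infty\leq C\log^3|k| .
\end{equation}

We now recall the recurrence criterion. From here on $f$ is BV and centered, $V=V(f)$, $g$ is bounded, and Hypothesis \ref{hypo} and \eqref{model} are in force. Put $\rho_k=e^{f_k(x)}$ and
$$v_+(n)=\sum_{k=0}^n\rho_k,\qquad v_-(n)=\frac{\beta_0}{\alpha_0}\sum_{k=-n-1}^{-1}\rho_k,\qquad w_+(n)=\sum_{k=0}^n\frac1{\rho_k}.$$
These tend to infinity by \eqref{dk}. For a non-decreasing $F$ on $\N$, let $F^{-1}(y)=\sup\{n:F(n)\leq y\}$, with $\sup\emptyset=0$. Define
$$\Phi^2(-m,n)=\sum_{-v_-^{-1}(m)\leq k\leq\ell\leq v_+^{-1}(n)}\rho_k\rho_\ell\Big[\frac1{\rho_k^2}+\frac1{\rho_\ell^2}+\Big(\sum_{s=k}^\ell\frac{g(T^sx)}{\rho_s}\Big)^2\Big].$$
Set $\Phi(R)=\Phi(-R,R)$ and $\Phi_+^2(R)=\Phi^2(-R,0)+\Phi^2(0,R)$.

\begin{thm}[\cite{jb2}, in the form of \cite{jb4}, Theorem 4.7]\label{crit}
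The walk is recurrent if and only if
\begin{equation}\label{series}
\sum_{m\geq1}\frac{(\Phi^{-1}(m))^2}{m^2\,\Phi_+^{-1}(m)}=+\infty .
\end{equation}
If $\sum_R1/\Phi(R)<+\infty$, the walk is transient.
\end{thm}

\begin{thm}[\cite{cg}; \cite{jb4}, Theorems 4.2, 4.3 and Lemma 4.8]\label{meas}
There is a unique probability $\nu$ on $\T$ such that
\begin{equation}\label{conf}
\int\varphi\,d\nu=\int e^{-f_k}\,\varphi\circ T^k\,d\nu
\end{equation}
for all $k\in\Z$ and all bounded Borel $\varphi$. It has no atom. Let
$$\nu_{x,L}=\frac1{w_+(L)}\sum_{k=0}^L\frac1{\rho_k}\,\mathrm{Dirac}_{T^kx}.$$
If $g$ is BV, then $\int g\,d\nu_{x,L}\to\int g\,d\nu$ uniformly in $x$. If moreover $\int g\,d\nu\neq0$, the walk is transient for every $x$.
\end{thm}

By \eqref{conf}, $\nu$ has full support. By Theorem \ref{crit}, the type of the walk depends only on $(f,g,\theta,x)$. The set of recurrent phases $x$ is $T$-invariant, because $(0,0)$ and $(0,1)$ communicate. It therefore has Lebesgue measure $0$ or $1$.

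Let $\Lambda(R)$ be the integer interval $[-v_-^{-1}(R),v_+^{-1}(R)]$. Since $\rho_{k+1}\asymp\rho_k$, the sum of the $\rho_k$ over either half of $\Lambda(R)$ is of order $R$. The first two terms in the bracket defining $\Phi$ then give
\begin{equation}\label{low}
\Phi^2(R)\geq\Phi^2(0,R)\geq cR\,w_+(v_+^{-1}(R))\geq cR .
\end{equation}

\begin{lemme}\label{test}
If $\liminf_{R\to\infty}\Phi(R)^3/R^2=0$, the walk is recurrent.
\end{lemme}

\prl By \eqref{low}, $\Phi_+^{-1}(m)\leq Cm^2$. Let $N=\lceil\Phi(R)\rceil$. For $N\leq m\leq2N$ we have $\Phi^{-1}(m)\geq R$. These terms contribute at least $cR^2/N^3$ to \eqref{series}, and this quantity is unbounded.\fin

\section{The model with a coboundary drift}

We begin with drifts of the form $g=h-e^{-f}h\circ T$, which include $g=0$. A \emph{jump} of $f$ is a point where its one-sided limits differ.

\begin{thm}\label{thmA}
Let $f$ be BV and centered, with at least one jump. For a.e.\ $\theta$:

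i) For a.e.\ $x$, $\limsup v_+(n)/w_+(n)=+\infty$ and $\liminf v_+(n)/w_+(n)=0$.

ii) If $g=h-e^{-f}h\circ T$ with $h$ bounded and measurable, the walk is recurrent for a.e.\ $x$.
\end{thm}

Transient examples with a specially built $f$ and unbounded partial quotients are given in \cite{jb4}, Proposition 4.5. The next statement shows that exceptional angles exist even for the sawtooth function.

\begin{prop}\label{propA}
Let $f=B_1$ and $\theta=[0,1,A,1,A,\dots]$, with $A$ large enough. Then for every bounded $g$, the walk is transient for a.e.\ $x$.
\end{prop}

\subsection{The shape of the potential}

Let $F$ be the centered primitive of $f$. The \emph{profile} at scale $n$ is the function on $\T$ given by
$$H_n(t)=\sgn(\delta_n)\,q_n\sum_{r=0}^{q_n-1}F\Big(\frac{t+r}{q_n}\Big).$$
It is centered. It is $V$-Lipschitz, because $|\sum_{r<q}f(y+r/q)|\leq V$ for all $y$ and $q$. Also $|\hat H_n(1)|=q_n|\hat f(q_n)|/(2\pi)$.

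\begin{lemme}\label{shape}
The following estimates hold for $n\geq1$, with constants depending only on $V$.

i) For $y\in\T$ and $|k|\leq3q_{n+1}$,
$$f_k(y)=a_{n+1}\big(H_n(q_ny+k\delta_n)-H_n(q_ny)\big)+O(S_n).$$

ii) For $x\in\T$,
\begin{align*}
\max_{0\leq k\leq q_n}f_k(x)&\leq\sum_{i<n}a_{i+1}\big(\max H_i-H_i(q_ix)\big)+Cn,\\
\min_{0\leq k<2q_n}f_k(x)&\leq\sum_{i<n}a_{i+1}\big(\min H_i-H_i(q_ix)\big)+Cn .
\end{align*}

iii) For any bounded sequence $(c_i)$, we have $\sum_{i<n}c_iH_i(q_ix)=o(n)$ for a.e.\ $x$.
\end{lemme}

\prl Fix $i\geq0$ and write $p,q,\delta$ for $p_i,q_i,\delta_i$. For $0\leq r<q$, the point $T^{mq+r}y$ lies on the arc from $y+rp/q+m\delta$ to $y+rp/q+(m+1)\delta$. Replace the value of $f$ at this point by the mean of $f$ on the arc. The error is at most the variation of $f$ on the arc. For $0\leq m<b$ and $0\leq r<q$, these arcs cover $\T$ with multiplicity at most $\lceil bq|\delta|\rceil$. Hence
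$$\Big|f_{bq}(y)-\frac{H_i(qy+bq\delta)-H_i(qy)}{q|\delta|}\Big|\leq V(1+|b|q|\delta|).$$
The same bound follows for $b<0$ from $f_{bq}(y)=-f_{-bq}(y+b\delta)$. Replacing $1/(q|\delta|)$ by $a_{i+1}$ costs $O(1)$.

For i), write $k=bq_n+r$ with $0\leq r<q_n$. The last $r$ terms contribute $O(S_n)$ by \eqref{dk}, and $a_{n+1}|r\delta_n|\leq1$.

For ii), let $k=\sum_{i<n}b_iq_i$ with arbitrary digits $0\leq b_i\leq a_{i+1}$, so that $k<2q_n$. Then $f_k(x)=\sum_if_{b_iq_i}(x+\sum_{j>i}b_j\delta_j)$, and $|\sum_{j>i}b_j\delta_j|\leq2|\delta_i|$. Since $H_i$ is $V$-Lipschitz,
$$f_k(x)=\sum_{i<n}a_{i+1}\big(H_i(q_ix+b_iq_i\delta_i)-H_i(q_ix)\big)+O(n).$$
This gives the first inequality. The points $b_iq_i\delta_i$ are $(2/a_{i+1})$-dense in $\T$, so a suitable choice of digits gives the second.

For iii) and $i<j$, integrate over each period of $H_j(q_j\,\cdot)$ to get $|\int H_i(q_ix)H_j(q_jx)dx|\leq Cq_i/q_j$. The sum therefore has variance $O(n)$. Apply the Borel--Cantelli lemma along the squares, and use that the terms are bounded.\fin

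Suppose that $f$ has a jump. Then $2\pi iq\hat f(q)$ is the $q$-th Fourier coefficient of the measure $df$, which has an atom. By Wiener's lemma, the set $\A_f=\{q:q|\hat f(q)|\geq c\}$ has positive lower density for some $c>0$. As $H_n$ is centered, $-\min H_n\geq\|H_n\|_1/2\geq|\hat H_n(1)|/2$. Thus
\begin{equation}\label{nondeg}
-\min H_n\geq c\quad\text{whenever }q_n\in\A_f .
\end{equation}

\subsection{Proof of Theorem \ref{thmA}}

Let $\theta$ be typical. Take a sequence as in Lemma \ref{typ} c) for $\A_f$, and write $a=a_{n+1}$. Along a subsequence, $H_n$ converges uniformly to some $H$. By \eqref{nondeg}, $\omega=\max H-\min H$ is positive. The sets
$$E_n=\{x:H(q_nx)\leq\min H+\omega/10\}$$
all have the same positive measure, so $\Leb(\limsup E_n)>0$.

Let $x\in E_n$. By Lemma \ref{shape} i), $1/\rho_k\leq e^{a\omega/10+o(a)}$ for $|k|\leq2q_{n+1}$. Moreover, each of $[0,2q_{n+1}]$ and $[-2q_{n+1},0]$ contains a $k$ with $\rho_k\geq e^{9a\omega/10-o(a)}$. Since $q_{n+1}=e^{o(a)}$, we obtain $\limsup v_+/w_+=+\infty$ on $\limsup E_n$. This property is $T$-invariant, so it holds almost everywhere. Replacing $f$ by $-f$ completes the proof of i).

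For ii), take $R=\lfloor e^{a\omega/2}\rfloor$. Then $\Lambda(R)\subset[-2q_{n+1},2q_{n+1}]$. The inner sum in $\Phi$ telescopes and is $O(1/\rho_k+1/\rho_\ell)$. Hence
$$\Phi^2(R)\leq CR\sum_{k\in\Lambda(R)}1/\rho_k\leq e^{3a\omega/5+o(a)},$$
and $\Phi(R)^3/R^2\to0$. By Lemma \ref{test} the walk is recurrent on $\limsup E_n$, and therefore for a.e.\ $x$.\fin

\subsection{Proof of Proposition \ref{propA}}

We have $F=B_2/2$ and $q\sum_{r<q}B_2((t+r)/q)=B_2(t)$, so $H_i=(-1)^iB_2/2$. For even $i$, $a_{i+1}=1$. For odd $i$, we have $a_{i+1}=A$, $\max H_i=1/24$ and $\min H_i=-1/12$. By Lemma \ref{shape} ii) and iii), for a.e.\ $x$ and large $n$,
$$\max_{0\leq k\leq q_n}f_k(x)\leq(A/48+C)n,\qquad \min_{0\leq k<2q_n}f_k(x)\leq-(A/24-C)n,$$
where $C$ does not depend on $A$. Also $q_n\leq(A+1)^n$ and $2q_n\leq q_{n+2}$. If $A$ is large, it follows that $v_+(q_{n+1})/w_+(q_n)\leq e^{-n}$ for large $n$. By \eqref{low},
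$$\sum_{v_+(q_n)\leq R<v_+(q_{n+1})}\frac1{\Phi(R)}\leq C\sqrt{\frac{v_+(q_{n+1})}{w_+(q_n)}}\leq Ce^{-n/2}.$$
Theorem \ref{crit} gives transience.\fin

\section{The general case}

Let $\D\subset\T$ be finite. Denote by $\G(\D)$ the space of right-continuous real functions $\varphi$ that are $C^\infty$ outside $\D$ and satisfy there
$$|\varphi^{(j)}|\leq C(Cj^\lambda)^j,\qquad j\geq0,$$
for some $C,\lambda\geq1$. This piecewise Gevrey class contains the step functions and the piecewise analytic functions with breaks in $\D$. Derivatives are always taken outside $\D$. For $f\in\G(\D)$, put
$$J_z=f(z+)-f(z-),\qquad J=\sum_{z\in\D}J_z=-\int f'(y)\,dy .$$

\begin{thm}\label{thmB}
Let $f\in\G(\D)$ be centered. For a.e.\ $\theta$, the following holds.

i) Suppose that $J\neq0$ or that $f$ is continuous. Then for every $g\in\G(\D)$ and a.e.\ $x$, the walk is recurrent if and only if $\int g\,d\nu=0$.

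ii) Suppose that $J=0$ and that $f$ is discontinuous. Then there is $g\in\G(\D)$ with $\int g\,d\nu=0$ for which the walk is transient for a.e.\ $x$. More precisely, fix $g_0\in\G(\D)$ and $\epsilon>0$, and let
$$W(y)=\sum_{m\geq1}e^{-m^{1/50}}\big(\xi_m\cos2\pi my+\xi_m'\sin2\pi my\big),$$
where the $\xi_m,\xi_m'$ are independent and uniform on $[-1,1]$. Then $g=g_0+\epsilon W-\int(g_0+\epsilon W)\,d\nu$ almost surely has this property.
\end{thm}

Step functions fall under item ii). For them we can identify the additional obstructions.

\begin{thm}\label{thmC}
Let $f\in\G(\D)$ be a non-zero centered step function. For a.e.\ $\theta$, every $g\in\G(\D)$ and a.e.\ $x$:

i) If $\int g^{(j)}d\nu\neq0$ for some $j\geq0$, the walk is transient.

ii) If $\int g^{(j)}d\nu=0$ for all $j\geq0$, and if the primitive of $f$ attains its minimum or its maximum at a single point, the walk is recurrent.
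\end{thm}

\noindent{\it Remark.} The exceptional set of angles does not depend on $g$. This matters because the condition $\int g\,d\nu=0$ depends on $\theta$. The assumption on the primitive holds for an open and dense set of step functions with breaks in $\D$. Under this assumption, if $g$ is also a step function, zero mean drift is again equivalent to recurrence.

\rmk Let $\varphi=1_{[0,1/2)}-1_{[1/2,1)}$. For a.e.\ $(\theta,x)$, the walk with $f=B_1$ and $g=\varphi-\int\varphi\,d\nu$ is recurrent. The walk with $f=\varphi$ and $g=B_1-\int B_1\,d\nu$ is transient, because $g'=1$. Both have zero mean drift.

\medskip
From now on $\theta$ is typical. In view of Theorem \ref{meas}, only the case $\int g\,d\nu=0$ has to be considered.

\subsection{Preliminaries}

The function $f+\sum_zJ_zB_1(\cdot-z)$ is continuous, with Fourier coefficients $O(m^{-2})$. Hence
$$H_n(t)=-\frac{\sgn\delta_n}2\sum_{z\in\D}J_zB_2(t-q_nz)+O(1/q_n).$$
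For $\iota\in\{0,1\}$ and $m\geq1$, the set $\{q:\|(q-\iota)z\|\leq1/m\text{ for all }z\in\D\}$ has bounded gaps. Apply Lemma \ref{typ} c) to these sets and extract a diagonal sequence. For any $\iota\in\{0,1\}$ and $\sigma=\pm1$, we get a sequence of indices $n$ along which
\begin{equation}\label{seq}
S_n=o(a_{n+1}),\qquad q_nz\to\iota z\ \ (z\in\D),\qquad H_n\to H=-\frac\sigma2\sum_zJ_zB_2(\cdot-\iota z)\ \text{ uniformly}.
\end{equation}
Along it we write $a,q,\delta$ for $a_{n+1},q_n,\delta_n$. Note that $q_{n+1}=e^{o(a)}$ and $a=O(\log^2q)$.

\medskip
In the next two lemmas, assume that $H$ attains its minimum at a single point $t_0$. Assume also that $H$ is monotone on $[t_0-\eta,t_0]$ and on $[t_0,t_0+\eta]$, for some $0<\eta\leq1/10$. Put
$$\Delta(t)=H(t_0+t)-H(t_0),\qquad b=\min_{\|t\|\geq\eta/2}\Delta(t)>0 .$$
Choose points $y_n$ with $qy_n\to t_0$ in $\T$, and let $Y$ be the arc $(y_n,y_n+|\delta|)$. Lemma \ref{shape} i) gives
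\begin{equation}\label{valley}
f_k(y)=a\Delta(k\delta)+o(a),\qquad\text{uniformly for }y\in\overline Y,\ |k|\leq3q_{n+1}.
\end{equation}
Let $M=\lfloor\eta a\rfloor$ and $I=[-Mq,Mq)\cap\Z$. Then $Mq|\delta|\leq\eta$ and $Mq|\delta|\to\eta$. We call $I$ the \emph{valley}. The \emph{flow} of a function $\varphi$ through the valley is
$$\Gamma\varphi(y)=\sum_{k\in I}e^{-f_k(y)}\varphi(T^ky),\qquad y\in Y .$$

\begin{lemme}\label{mean}
If $\varphi$ is bounded and $\int\varphi\,d\nu=0$, then
$$\Big|\int_Y\Gamma\varphi\,d\nu\Big|\leq\|\varphi\|_\infty\,e^{-ab+o(a)}\,\nu(Y),$$
where $o(a)$ does not depend on $\varphi$.
\end{lemme}

\prl The arcs $T^kY$, $k\in I$, are disjoint, since $2Mq<q_{n+1}$. Let $Z$ be their union. By \eqref{conf}, $\int_Y\Gamma\varphi\,d\nu=\int_Z\varphi\,d\nu=-\int_{\T\setminus Z}\varphi\,d\nu$.

Outside a countable set, each point of $\T$ is of the form $T^ky$ with $y\in Y$ and $0\leq k<\tau(y)$, where $\tau(y)\leq q_{n+1}+q$ is the first return time to $Y$. If this point is not in $Z$, then $Mq\leq k<\tau(y)-Mq$. For large $n$ this forces $\|k\delta\|\geq\eta/2$. For such $k$, \eqref{conf} and \eqref{valley} give $\nu(T^kY)\leq e^{-ab+o(a)}\nu(Y)$. There are only $e^{o(a)}$ values of $k$.\fin

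\begin{lemme}\label{rec}
If $\sup_Y|\Gamma g|\leq e^{-c_0a}$ along the sequence, for some $c_0>0$, then the walk is recurrent for a.e.\ $x$.
\end{lemme}

\prl Let $r=\min(b,c_0)/2$. Choose $0<\eta'\leq\eta/2$ such that $\Delta\leq r/4$ on $[-\eta',\eta']$. Let $E_n$ be the union of the disjoint arcs $T^jY$, $0\leq j\leq\eta'/|\delta|$. Then $\Leb(E_n)\geq\eta'$. By Lemma \ref{test} and the zero-one law, it suffices to show that $\Phi(R)^3/R^2\to0$ uniformly for $x\in E_n$, where $R=\lfloor e^{ar}\rfloor$.

Write $x=T^jy$ with $y\in Y$. Then $\rho_k=e^{f_{j+k}(y)-f_j(y)}$, and $f_j(y)\leq ar/4+o(a)$. At both ends of $I-j$ we have $\rho_k\geq e^{a(b-r/4)-o(a)}$, which is much larger than $R$. Hence $\Lambda(R)\subset I-j$, and \eqref{valley} gives
$$\sum_{k\in\Lambda(R)}1/\rho_k\leq e^{ar/4+o(a)} .$$
We claim that for $k\leq\ell$ in $\Lambda(R)$,
$$\Big|\sum_{s=k}^\ell\frac{g(T^sx)}{\rho_s}\Big|\leq e^{o(a)}\Big(\frac1{\rho_k}+\frac1{\rho_\ell}+e^{a(r/4-c_0)}\Big).$$
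If $k$ and $\ell$ are on the same side of $-j$, this follows from \eqref{valley}, the monotonicity of $\Delta$ and $|I|=e^{o(a)}$. Otherwise the sum equals $e^{f_j(y)}\Gamma g(y)$ minus two tails. By the same monotonicity, these tails are at most $e^{o(a)}/\rho_k$ and $e^{o(a)}/\rho_\ell$. This proves the claim.

Since $c_0\geq2r$, we deduce that
$$\Phi^2(R)\leq e^{o(a)}\big(Re^{ar/4}+R^2e^{2a(r/4-c_0)}\big)\leq e^{5ar/4+o(a)} .$$
Therefore $\Phi(R)^3/R^2\leq e^{-ar/8+o(a)}$.\fin

For transience, a crude lower bound on the weighted averages will be enough. The reason is that the weights $1/\rho_k$ reach values larger than any power of $k$. Put
$$A_L(x)=\int g\,d\nu_{x,L}.$$

\begin{lemme}\label{trans}
Suppose that $f$ has a jump. For a.e.\ $x$, the following holds for every bounded $g$. If there is $C_0$ such that $|A_L(T^{-j}x)|\geq L^{-C_0}$ for all large $L$ and all $0\leq j\leq L$, then the walk is transient.
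\end{lemme}

\prl {\it Step 1.} The quantities $H_i(q_ix)-\min H_i$ are non-negative. So in the second inequality of Lemma \ref{shape} ii) we may replace $a_{i+1}$ by $\min(a_{i+1},K)$. Now use Lemma \ref{shape} iii), then \eqref{nondeg} and Lemma \ref{typ} d), and let $K\to\infty$. We obtain $n^{-1}\min_{0\leq k<2q_n}f_k(x)\to-\infty$ for a.e.\ $x$. Since $\log q_n\asymp n$, this gives
\begin{equation}\label{deep}
\log w_+(N)/\log N\longrightarrow+\infty .
\end{equation}

{\it Step 2.} Fix such an $x$ and a large $R$. Let $N_\pm=v_\pm^{-1}(R)$ and $N=\max(N_+,N_-)$. Take $n$ with $q_n\leq N_+<q_{n+1}$, so that $v_+(q_{n+1})>R$. The intervals $[0,q_{n+1}]-q_i$, for $i=n+3,n+5,\dots$, are disjoint and lie in the negative integers. By \eqref{dk}, the sum of the $\rho_k$ over each of them is at least $e^{-V}R$. Hence $N_-\leq q_{n+C}\leq N_+^2$, by \eqref{dio}. In particular $N_+\geq\sqrt N$.

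There are $0\leq j\leq N_-$ and $0\leq\ell\leq N_+$ with $\rho_{-j},\rho_\ell\geq cR/N$. If $\ell<\sqrt{N_+}$, add to $\ell$ a denominator $q_i\in[\sqrt{N_+},N_+/2]$. Such a denominator exists by \eqref{dio}, and $\rho_\ell$ changes by a bounded factor. So we may assume that $\ell\geq N^{1/4}$. Keeping a single term in $\Phi$ and using \eqref{deep},
$$\Phi(R)\geq\sqrt{\rho_{-j}\rho_\ell}\;|A_{j+\ell}(T^{-j}x)|\sum_{s=-j}^\ell\frac1{\rho_s}\geq cRN^{-1-C_0}\,w_+(\ell)\geq RN^2 .$$
As $f$ is bounded, $N\geq c\log R$. Hence $\sum1/\Phi(R)<+\infty$, and Theorem \ref{crit} applies.\fin

By the Borel--Cantelli lemma, the assumption of Lemma \ref{trans} holds for a.e.\ $x$ as soon as
\begin{equation}\label{small}
\Leb\{x:|A_L(x)|\leq L^{-C_0}\}=O(L^{-3}).
\end{equation}

\subsection{Proof of Theorem \ref{thmB} $i)$ when $J\neq0$}

Use \eqref{seq} with $\iota=0$ and $\sigma=-\sgn J$. Then $H=|J|B_2/2$, $t_0=1/2$, and $\Delta(t)=|J|t^2/2$ for $|t|\leq1/2$. Take $\eta=1/10$ and $y_n=1/(2q)$. We check the assumption of Lemma \ref{rec} when $\int g\,d\nu=0$.

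\medskip
{\it Step 1: polynomial approximation.} Let $|y-y_n|\leq1/(4q)$ and $0\leq r<q$. Then $q(y+r\theta)=qy+r\delta$ modulo $1$ is within $1/4+o(1)$ of $1/2$, whereas $qz\to0$ for $z\in\D$. So $f(\cdot+r\theta)$ and $g(\cdot+r\theta)$ are smooth on this interval. Replace them by their Taylor polynomials of degree $a-1$ at $y_n$. The error on the interval is at most $C(Ca^\lambda/q)^a\leq q^{-a/2}$.

On the complex disc $|\zeta-y_n|\leq1/q$, the $j$-th derivatives of these polynomials are $O(1)$ for $j\leq2$, and at most $2C(Ca^\lambda)^j$ for all $j$. This follows from their Taylor expansions, since every power of $a$ is $o(q)$.

Let $P$ and $\psi$ be the entire functions obtained by making this replacement in
$$f_q(y)\qquad\text{and}\qquad\sum_{r<q}e^{-f_r(y)}g(y+r\theta).$$
By \eqref{dk}, $f_q(y_n)=O(1)$ and $f_r(y_n)=O(S_n)$. Hence, on the disc,
$$P=O(1),\qquad P',P''=O(q),\qquad |P^{(j)}|\leq2Cq(Ca^\lambda)^j,\qquad |\psi|\leq e^{o(a)} .$$

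{\it Step 2: the weights are Gaussian.} Write $w/(e^w-1)=\sum_{j\geq0}c_jw^j$, where $|c_j|\leq1$. The polynomial
$$U(\zeta)=\frac1\delta\int_{y_n}^\zeta P+\sum_{j\geq1}c_j\delta^{j-1}P^{(j-1)}(\zeta)$$
satisfies $U(\zeta+\delta)-U(\zeta)=P(\zeta)$. On the disc, the sum over $j$ is $O(1)$, and $P$ is within $O(1/q)$ of an affine function. Therefore $U(y_n+t/q)=Q(t)+O(1)$ for $|t|\leq1$, where $Q$ has degree at most $2$ and $Q(0)=0$.

For $y\in\overline Y$ and $|m|\leq M$, the point $y+m\delta$ lies in the interval of Step 1. Hence
\begin{equation}\label{gauge}
f_{mq}(y)=U(y+m\delta)-U(y)+O(aq^{1-a/2}).
\end{equation}
Compare this with \eqref{valley} for $y=y_n$ and $m=\pm M$. This determines the two coefficients of $Q$ up to $o(a)$. So, uniformly for complex $|t|\leq1$,
\begin{equation}\label{gauss}
U(y_n+t/q)=a|J|t^2/2+o(a).
\end{equation}
Define
$$\Theta(\zeta)=\sum_{m=-M}^{M-1}(e^{-U}\psi)(\zeta+m\delta).$$
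Cut $I$ into blocks of length $q$ and use \eqref{gauge}. This gives
\begin{equation}\label{theta}
\Gamma g(y)=e^{U(y)}\Theta(y)+O(e^{-a}),\qquad y\in Y .
\end{equation}

{\it Step 3: $\Theta$ is almost constant on $Y$.} Fix $0<\kappa\leq\eta/5$ with $|J|\kappa\leq1/4$, and let $|\zeta-y_n|\leq\kappa/q$. The numbers $t=q(\zeta-y_n)+mq\delta$, $|m|\leq M$, satisfy $\mathrm{Re}(t^2)\geq-\kappa^2$. For $m=\pm M$ and large $n$, they satisfy $\mathrm{Re}(t^2)\geq\eta^2/2$. The difference $D(\zeta)=\Theta(\zeta+\delta)-\Theta(\zeta)$ involves only the terms $m=\pm M$. So \eqref{gauss} gives
$$|\Theta(\zeta)|\leq e^{a\kappa/8+o(a)},\qquad |D(\zeta)|\leq e^{-a|J|\eta^2/4+o(a)} .$$
Let $N=\lfloor\kappa a/6\rfloor$ and $m_j=|\delta|^j\sup_Y|\Theta^{(j)}|$. For $j\leq N$ we have $j!\,(2q|\delta|/\kappa)^j\leq3^{-j}$. Cauchy's estimates on discs of radius $\kappa/(2q)$ therefore yield
$$m_N\leq3^{-N}e^{a\kappa/8+o(a)}\leq e^{-ca},\qquad |\delta|^j\sup_{\overline Y}|D^{(j)}|\leq e^{-ca}\quad(j\leq N).$$
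For $j\geq1$, the Lebesgue mean of $\Theta^{(j)}$ on $Y$ equals $\pm D^{(j-1)}/|\delta|$, evaluated at an endpoint of $Y$. Consequently $m_j\leq e^{-ca}+m_{j+1}$ for $1\leq j<N$. Summing these inequalities, $m_1\leq Ne^{-ca}$. This bounds the oscillation of $\Theta$ on $Y$.

\medskip
{\it Step 4.} On $Y$, the functions $U$ and $\Theta$ are real, and $U=o(a)$. Lemma \ref{mean} and \eqref{theta} show that $|\int_Ye^U\Theta\,d\nu|\leq e^{-ca}\nu(Y)$. As $\nu(Y)>0$, we have $|\Theta|\leq e^{-ca+o(a)}$ at some point of $Y$. By Step 3, such a bound holds on all of $Y$, with a smaller $c$. Then \eqref{theta} shows that $\sup_Y|\Gamma g|$ is exponentially small in $a$. Lemma \ref{rec} gives recurrence.\fin

\subsection{Proof of Theorem \ref{thmB} $i)$ when $f$ is continuous}

Here $\epsilon$ is an arbitrarily small positive number, which may change from line to line. By \eqref{dio}, the points $k\theta$ with $K\leq|k|<2K$ are $cK^{-1-\epsilon}$-separated, and are at least this far from $0$. Hence
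\begin{equation}\label{blocks}
\sum_{K\leq|k|<2K}\frac1{\|k\theta\|}\leq CK^{1+\epsilon},\qquad \sum_{\substack{K\leq|k|<2K\\ \|k\theta\|>|k|^{-0.9}}}\frac1{\|k\theta\|^2}\leq CK^{1.9+\epsilon}.
\end{equation}
Since $\hat f(k)=O(k^{-2})$, we can write $f=u-u\circ T$ with
$$|\hat u(k)|\leq\frac C{k^2\|k\theta\|},\qquad \sum_{|k|\geq K}|\hat u(k)|\leq CK^{-1+\epsilon}.$$
Thus $u$ is H\"older of every exponent less than $1$, and $\nu$ is proportional to $e^{u(y)}dy$. The function $G=ge^u$ is centered, but it need not be BV.

\medskip
{\it Step 1: $G$ is a BV function plus a bounded coboundary.} Let $G^d$ be the combination of the $B_1(\cdot-z)$, $z\in\D$, that has the same jumps as $G$. Then $G^c=G-G^d$ is centered and H\"older of every exponent less than $1$. It suffices to prove that $\sum_{k\neq0}|\hat G^c(k)|/\|k\theta\|<+\infty$.

We have $\sum_{|k|\geq K}|\hat G^c(k)|^2\leq CK^{-2+\epsilon}$. By the Cauchy--Schwarz inequality and \eqref{blocks}, the terms with $\|k\theta\|>|k|^{-0.9}$ are summable. By \eqref{blocks} again, it remains to prove that $\hat G^c(k)=O(k^{-7/6+\epsilon})$ when $k>0$ and $\|k\theta\|\leq k^{-0.9}$.

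Write $u=u^-+u^+$, where $u^-$ contains the frequencies of modulus at most $k^{2/3}$. Put $E=ge^{u^-}$. Then
$$\sum_j|\hat u^+(j)|\leq Ck^{-2/3+\epsilon},\qquad |E'|\leq Ck^\epsilon,\qquad |E''|\leq Ck^{2/3+\epsilon},\qquad G=E+Eu^++O(k^{-4/3+\epsilon}).$$
The jumps of $E$ and $G$ differ by $O(k^{-2/3+\epsilon})$. Two integrations by parts therefore give $\hat E(k)=\hat G^d(k)+O(k^{-4/3+\epsilon})$.

The $k$-th coefficient of $Eu^+$ is $\sum_j\hat E(j)\hat u^+(k-j)$, and $|\hat E(j)|\leq Ck^\epsilon/|j|$ for $j\neq0$. We split this sum into three parts.
\begin{itemize}
\item Since $G$ is centered, $\hat E(0)=O(k^{-2/3+\epsilon})$. The term $j=0$ is therefore $O(k^{-5/3+\epsilon})$.
\item For $0<|j|\leq\sqrt k$, we have $\|(k-j)\theta\|\geq ck^{-1/2-\epsilon}$. These terms sum to $O(k^{-3/2+\epsilon})$.
\item The terms with $|j|>\sqrt k$ sum to $O(k^{-1/2-2/3+\epsilon})$.
\end{itemize}
This proves the required bound. It follows that the ergodic sums of $G$ satisfy \eqref{dk}, with some constant in place of the variation.

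\medskip
{\it Step 2.} We compare $\Phi$ and $\Phi_+$ along the denominators, following the idea of the proof of \cite{jb4}, Theorem 3.2. Fix any $x$. We have $\rho_k\asymp1$ and $v_\pm^{-1}(R)\asymp R$. The inner sum in $\Phi$ equals $e^{-u(x)}(G_{\ell+1}(x)-G_k(x))$. Define
$$\chi^2(N)=N^2+\sum_{0\leq k,\ell\leq N}(G_k(x)-G_\ell(x))^2=N^2+2(N+1)\min_{t\in\R}\sum_{k=0}^N(G_k(x)-t)^2 .$$
The last expression shows that $\chi^2(N)/(N+1)$ is non-decreasing. Also $\Phi_+(R)\geq c\chi(v_+^{-1}(R))$.

By Step 1, $G_{k-q_n}(x)=G_k(x)+O(1)$ and $\chi(q_n)\leq Cq_nS_n$. The first of these relations gives $\Phi(\lfloor cq_n\rfloor)\leq M_n$, where $M_n=\lceil C\chi(q_n)\rceil$. For $M_n\leq m\leq2M_n$ we thus have $\Phi^{-1}(m)\geq cq_n$. By the monotonicity of $\chi^2(N)/(N+1)$, we also have $\Phi_+^{-1}(m)\leq Cq_n$ for these $m$.

This block of terms therefore contributes at least $cq_n/M_n\geq c/S_n$ to \eqref{series}. The same monotonicity gives $M_{n+8}>2M_n$ for large $n$, so the blocks have bounded overlap. Since $\sum1/S_n=+\infty$, the walk is recurrent.\fin

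\subsection{Proof of Theorem \ref{thmB} $ii)$}

We first show that, for most $x$, some low Fourier coefficient of $\nu_{x,L}$ is not too close to that of $\nu$. Let $L$ be large. By \eqref{dio}, there is a denominator $q=q_n$ with $\log^4L\leq q\leq\log^5L$. Put $\delta=\delta_n$ and $d=q^8$. Consider the kernel $K(y)=\cos^{2d}(\pi y)$. It is a trigonometric polynomial of degree $d$, whose coefficients are non-negative and sum to $1$. Let $\omega=K*\nu$.

\medskip
{\it Step 1: $\omega$ varies quickly somewhere.} By \eqref{dio}, the first $q^5$ images under $T$ of any arc of length $q^{-4}$ cover $\T$. By \eqref{conf} and \eqref{dio}, such an arc has $\nu$-measure at least $q^{-5}e^{-C\log^3q}$. Since $K(y)\geq c$ for $\|y\|\leq q^{-4}$, it follows that
\begin{equation}\label{omega}
\omega\geq e^{-\log^4q}\geq1/L,\qquad |\omega'/\omega|\leq2\pi dL .
\end{equation}
Let $z\in\D$ with $J_z\neq0$. By Lemma \ref{typ} b), $f_q$ has jump $J_z$ at $z$, and has no other break within distance $cq^{-2}$ of $z$. It is $Cq$-Lipschitz between breaks. So on some arc $\|y-y_0\|\leq q^{-3}$, the function $f_q$ has constant sign and $|f_q|\geq|J_z|/3$.

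Outside this arc, $K(y-y_0)\leq e^{-q^2}$, which is negligible compared with $\omega(y_0)$. By \eqref{conf}, $\omega(y_0+\delta)=\int e^{-f_q(y)}K(y-y_0)\,d\nu(y)$. Therefore
\begin{equation}\label{rough}
|\log\omega(y_0+\delta)-\log\omega(y_0)|\geq|J_z|/4 .
\end{equation}

{\it Step 2.} Let
$$E_L=\{x:|\hat\nu_{x,L}(m)-\hat\nu(m)|\leq L^{-7}\text{ for all }|m|\leq d\}.$$
We claim that $\Leb(E_L)=O(L^{-4})$. For $x\in E_L$, \eqref{omega} gives $K*\nu_{x,L}=\omega\,(1+O(L^{-6}))$.

Suppose that $x$ and $x+t$ belong to $E_L$, that $L^{-6}\leq t\leq L^{-2}$, and that $[x,x+t]$ does not meet $\bigcup_{0\leq k\leq L}T^{-k}\D$. Because $J=0$, the BV function $f'$ is centered. By \eqref{dio}, $|f_k(x+t)-f_k(x)|\leq Ct\log^3L$ for $0\leq k\leq L$. So $\nu_{x+t,L}$ is the translate of $\nu_{x,L}$ by $t$, up to a density $e^{O(t\log^3L)}$. It follows that
$$|\log\omega(y+t)-\log\omega(y)|\leq Ct\log^3L\qquad\text{for all }y\in\T .$$
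Go from $y_0$ to $y_0+\delta$ in steps of length $t$, and use \eqref{omega} for the last incomplete step. The left side of \eqref{rough} is then at most $C|\delta|\log^3L+2\pi d/L$. This tends to $0$, a contradiction.

Now cover $\T$, up to finitely many points, by $O(L^2)$ arcs of length at most $L^{-2}$ that avoid $\bigcup_{0\leq k\leq L}T^{-k}\D$. The part of $E_L$ in each arc has diameter at most $L^{-6}$. This proves the claim.

\medskip
{\it Step 3.} The decay of its coefficients shows that $W\in\G(\D)$. For the random drift $g$ of the statement,
$$A_L(x)=\int(g_0+\epsilon W)\,d(\nu_{x,L}-\nu).$$
This is an affine function of the variables $\xi_m,\xi'_m$. If $x\notin E_L$, one of them has a coefficient of modulus at least $\epsilon e^{-d^{1/50}}L^{-7}/2$. This exceeds $L^{-8}$, since $d\leq\log^{40}L$. Conditioning on the other variables, we get $\mathbb P(|A_L(x)|\leq L^{-12})\leq L^{-4}$.

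Hence \eqref{small} holds with $C_0=12$ and with $\mathbb P\otimes\Leb$ in place of $\Leb$. By the Borel--Cantelli lemma and Fubini's theorem, the assumption of Lemma \ref{trans} almost surely holds for a.e.\ $x$.\fin

\subsection{Proof of Theorem \ref{thmC}}

{\it Item i).} The case $j=0$ is part of Theorem \ref{meas}, so let $j\geq1$. The set $\bigcup_{0\leq k\leq L}T^{-k}\D$ cuts $\T$ into $O(L)$ arcs. On each of them, $f_0,\dots,f_L$ are constant. Hence $A_L^{(j)}(x)=\int g^{(j)}d\nu_{x,L}$ on these arcs. Since $g^{(j)}$ is BV, Theorem \ref{meas} gives $|A_L^{(j)}|\geq c$ for large $L$.

We use the classical sublevel estimate: if $|\varphi^{(j)}|\geq c$ on an interval, the set where $|\varphi|\leq\epsilon$ in that interval has measure at most $C_j(\epsilon/c)^{1/j}$. Taking $\epsilon=L^{-4j}$, we obtain \eqref{small}. Lemma \ref{trans} gives transience.

\medskip
{\it Item ii).} Use \eqref{seq} with $\iota=1$, so that $H=\sigma F$. Choose $\sigma$ so that $H$ attains its minimum at a single point $t_0$. As $H$ is piecewise affine, $t_0\in\D$. We may take $y_n=t_0$, because $qt_0\to t_0$. Let $\eta\leq1/10$ be less than half the minimal distance between points of $\D$.

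For $k\in I$, the arc $T^kY$ does not meet $\D$. Indeed, it avoids $t_0$ because $\|k\theta\|\geq|\delta|$ for $k\neq0$. It avoids any other $z\in\D$ because $q\,T^kY$ stays within $\eta+o(1)$ of $t_0$, while $qz\to z$. Consequently the $f_k$, $k\in I$, are constant on $Y$, and $(\Gamma g)^{(j)}=\Gamma(g^{(j)})$ there.

Set $m_j=|\delta|^j\sup_Y|\Gamma(g^{(j)})|$. For $j\leq a$ and large $n$,
$$|\delta|^j\|g^{(j)}\|_\infty\leq C(Ca^\lambda/q)^j\leq Ce^{-j}.$$
By \eqref{valley}, this gives $m_a\leq e^{-a+o(a)}$. Since $\int g^{(j)}d\nu=0$, Lemma \ref{mean} bounds the $\nu$-mean of $\Gamma(g^{(j)})$ on $Y$. Therefore
$$m_j\leq e^{-ab+o(a)}+m_{j+1},\qquad0\leq j<a,$$
uniformly in $j$. Summing, $\sup_Y|\Gamma g|=m_0\leq e^{-a\min(b,1)+o(a)}$. Lemma \ref{rec} gives recurrence.\fin

\rmk Two problems remain. When $f$ is discontinuous with $J=0$, Theorem \ref{thmB} shows that zero mean drift is not sufficient for recurrence, but we have identified the recurrent drifts only for the step functions of Theorem \ref{thmC} $ii)$. Also, we do not know whether Theorem \ref{thmA} $ii)$ extends to every continuous BV function $f$.

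\end{document}
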